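# A cancellation identity and a short proof of Sato's theorem on inversions and conjugates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato proved that the inversion of infinitely divisible distributions intertwines a stochastic integral mapping with its conjugate, and that it exchanges their ordinary, essential and absolute domains and ranges. We give a short, self-contained proof of the full theorem. When the characteristic exponents of a distribution and of its inversion are added, the location parameters and the cut-off functions cancel. Consequently, if one of the two improper integrals in the theorem converges, the sum of the two integrands is absolutely integrable. Every assertion then follows by subtraction.

## 1. Previous work and what is new

Sato introduced the inversion $\mu\mapsto\mu'$ in [2], under the name "dual". He introduced conjugate mappings in [1], whose main result [1, Theorem 3.6] is Theorem 1 below. Sato and Ueda [6] apply that theorem, and Grabchak [7] generalizes the inversion of Lévy measures. The only earlier proof of the theorem that I know is the original one.

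That proof works with Lévy–Khintchine triplets. It imports from [2, 3, 4] a triplet criterion for each of the three kinds of definability, and a description of the essential range. Its main step transforms the location parameter, which is an improper double integral, through a chain of substitutions and changes of cut-off. Two null-set arguments remove boundary terms on the unit sphere. The essential and absolute cases then take one further step each.

**What is new** is a proof based on the identity

$$
\psi_\rho(tz)+t^2\psi_{\rho'}(z/t)=\int F_z(tx)\,\nu_\rho(dx),\qquad |F_z(x)|\le C_z\,(1\wedge|x|^2).
$$

Here $\psi_\rho$ is the characteristic exponent of $\rho$, $\nu_\rho$ is its Lévy measure, and $F_z$ is an explicit function. The proof is simpler in three respects.

- The location parameter of a stochastic integral is never computed, and no null-set argument is needed.
- One formula, (9) below, settles the ordinary, essential and absolute cases together.
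- No triplet criterion for definability is needed. We use no result of [1] and quote no result about improper stochastic integrals.

The factors $t^2$ and $1/t$ are suggested by Sato's dilation formula [1, Proposition 2.4]. Our one auxiliary statement, Lemma 2, is known in substance [2, §3], and we prove it in full.

As a by-product, Section 5 extends the theorem to nowhere-vanishing kernels that need not be positive or monotone.

## 2. Definitions and statement

### Inversion

Let $ID$ be the class of infinitely divisible laws on $\mathbb R^d$. For $\mu\in ID$ write $\widehat\mu=e^{\psi_\mu}$, with exponent

$$
\psi_\mu(z)=-\tfrac12 z\cdot A_\mu z+iz\cdot\gamma_\mu+\int E_z(x)\,\nu_\mu(dx),\qquad
E_z(x)=e^{iz\cdot x}-1-iz\cdot x\,1_{\{|x|\le1\}}.
$$

All integrals in $x$ are over $\mathbb R^d\setminus\{0\}$. Let $ID_0=\{\mu\in ID:A_\mu=0\}$ and $\iota(x)=x/|x|^2$. The *inversion* of $\mu\in ID_0$ is the law $\mu'\in ID_0$ defined by

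$$
\int\varphi\,d\nu_{\mu'}=\int\varphi(\iota(x))\,|x|^2\,\nu_\mu(dx)\quad(\varphi\ge0),\qquad
\gamma_{\mu'}=-\gamma_\mu+\int_{|x|=1}x\,\nu_\mu(dx). \tag{1}
$$

Taking $\varphi(x)=1\wedge|x|^2$ shows that $\nu_{\mu'}$ is a Lévy measure. Applying (1) twice gives $\mu''=\mu$. For a class $\mathfrak C\subset ID$, put $\mathfrak C_0=\mathfrak C\cap ID_0$ and $(\mathfrak C_0)'=\{\mu':\mu\in\mathfrak C_0\}$.

### The mapping $\Lambda_h$

Let $0\le a<b\le\infty$. Let $h$ be a positive measurable function on $(a,b)$ satisfying *Condition* (C), which means that at least one of the following holds:

$$
(\mathrm C_1)\quad\int_a^b t^2h(t)\,dt<\infty,\qquad\qquad(\mathrm C_2)\quad\int_a^b h(t)\,dt<\infty .
$$

Put $g(t)=\int_t^b h(u)\,du$ and $c=g(a+)$. Let $f:(0,c)\to(a,b)$ be the inverse function of $g$. It carries Lebesgue measure to $h(t)\,dt$.

The *truncations* of $(a,b)$ are the intervals $I=(r,b)$ in case $(\mathrm C_1)$ and $I=(a,r)$ in case $(\mathrm C_2)$, where $a<r<b$. Limits in $I$ are taken as $I\uparrow(a,b)$. Given $\rho\in ID$, let $X$ be a Lévy process with law $\rho$ at time 1, and set

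$$
Y_I=\int_{g(I)}f(s)\,dX_s .
$$

Thus $Y_I$ is $\int_0^q f\,dX$ with $q\uparrow c$ in the first case, and $\int_p^c f\,dX$ with $p\downarrow0$ in the second. The interval $g(I)$ is bounded and $f$ is square-integrable on it, because $\int_I(1+t^2)h(t)\,dt<\infty$. If both conditions hold, both conventions lead to the proper integral $\int_0^c f\,dX$, and either may be used.

Given nonrandom vectors $k=(k_I)$, write

$$
\Lambda_h(\rho;k)=\mu
$$

if $Y_I-k_I$ converges in probability to a random vector with law $\mu$. Put $\Lambda_h\rho=\Lambda_h(\rho;0)$. Sato's six classes are the following.

- *Ordinary.* $\mathfrak D(\Lambda_h)$ is the set of $\rho\in ID$ for which $\Lambda_h\rho$ exists, and $\mathfrak R(\Lambda_h)$ is the set of these values.
- *Essential.* $\mathfrak D^{\rm e}(\Lambda_h)$ is the set of $\rho\in ID$ for which $\Lambda_h(\rho;k)$ exists for some $k$, and $\mathfrak R^{\rm e}(\Lambda_h)$ is the set of all these values.
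- *Absolute.* $\mathfrak D^0(\Lambda_h)$ is the set of $\rho\in ID$ such that, for every $z$,
$$\int_0^c|\psi_\rho(f(s)z)|\,ds=\int_a^b|\psi_\rho(tz)|\,h(t)\,dt<\infty,$$
and $\mathfrak R^0(\Lambda_h)$ is its image under $\Lambda_h$. (The inclusion $\mathfrak D^0\subset\mathfrak D$ follows from Lemma 2(a).)

### The conjugate

The *conjugate* of $\Lambda_h$ is $\Lambda_h^*=\Lambda_{h^*}$, where $h^*(u)=u^{-4}h(1/u)$ on $(1/b,1/a)$. Clearly $h^{**}=h$. With $I^*=\{1/t:t\in I\}$, the substitution $u=1/t$ gives

$$
\int_{I^*}\varphi(u)\,h^*(u)\,du=\int_I t^2\varphi(1/t)\,h(t)\,dt. \tag{2}
$$

Hence $h\mapsto h^*$ exchanges $(\mathrm C_1)$ and $(\mathrm C_2)$, and $I\mapsto I^*$ maps the truncations for $h$ onto those for $h^*$.

**Theorem 1 (Sato).** *Let $h$ satisfy Condition* (C). *Then $\Lambda_h$ maps $\mathfrak D(\Lambda_h)_0$ into $ID_0$, and for $\rho,\mu\in ID_0$,*

$$
\rho\in\mathfrak D(\Lambda_h)\ \text{ and }\ \Lambda_h\rho=\mu
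\quad\Longleftrightarrow\quad
\rho'\in\mathfrak D(\Lambda_h^*)\ \text{ and }\ \Lambda_h^*\rho'=\mu'.
$$

*Moreover, for each $\mathfrak C\in\{\mathfrak D,\mathfrak D^{\rm e},\mathfrak D^0,\mathfrak R,\mathfrak R^{\rm e},\mathfrak R^0\}$,*

$$
\mathfrak C(\Lambda_h^*)_0=(\mathfrak C(\Lambda_h)_0)'.
$$

### Background facts

We use the Lévy–Khintchine theorem, including uniqueness of the triplet [5, Theorem 8.1], Lévy's continuity theorem, and two other standard facts.

- **(F1)** If $\mu_n\in ID$ converge weakly to a law $\mu$, then $\mu\in ID$ and $\psi_{\mu_n}\to\psi_\mu$ pointwise [5, §7].
- **(F2)** If $f$ is square-integrable on a bounded interval $B$, then the proper integral $\int_B f\,dX$ is infinitely divisible with exponent $\int_B\psi_\rho(f(s)z)\,ds$, the last integral being absolutely convergent [8], [2, §2].

## 3. Two lemmas

For $z\in\mathbb R^d$ and $x\ne0$ define

$$
F_z(x)=\bigl(e^{iz\cdot x}-1\bigr)+|x|^2\bigl(e^{iz\cdot\iota(x)}-1\bigr)-iz\cdot x .
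$$

Since $x=|x|^2\iota(x)$, the last term can be moved inside either bracket. The inequalities $|e^{iy}-1|\le2$ and $|e^{iy}-1-iy|\le y^2/2$ then give, from the two choices,

$$
|F_z(x)|\le\bigl(2+\tfrac12|z|^2\bigr)\,(1\wedge|x|^2). \tag{3}
$$

**Lemma 1 (cancellation identity).** *For $\rho\in ID_0$, $z\in\mathbb R^d$ and real $t\neq0$,*

$$
\psi_\rho(tz)+t^2\psi_{\rho'}(z/t)=\int F_z(tx)\,\nu_\rho(dx). \tag{4}
$$

*Proof.* By (1) and $\iota(tx)=\iota(x)/t$,

$$
\begin{aligned}
\psi_\rho(tz)&=\phantom{-}itz\cdot\gamma_\rho+\int\Bigl[e^{iz\cdot tx}-1-iz\cdot tx\,1_{\{|x|\le1\}}\Bigr]\nu_\rho(dx),\\
t^2\psi_{\rho'}(z/t)&=-itz\cdot\gamma_\rho+\int\Bigl[|tx|^2\bigl(e^{iz\cdot\iota(tx)}-1\bigr)-iz\cdot tx\,1_{\{|x|>1\}}\Bigr]\nu_\rho(dx).
\end{aligned}
$$

In the second line, the integral over $|x|=1$ in $\gamma_{\rho'}$ has changed $1_{\{|x|\ge1\}}$ into $1_{\{|x|>1\}}$. Add the two lines. ∎

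By (F2), the exponent of $Z_I=Y_I-k_I$ is

$$
\Psi_I(z)=\int_I\psi_\rho(tz)\,h(t)\,dt-iz\cdot k_I. \tag{5}
$$

**Lemma 2.** *Let $\rho\in ID$.*

(a) *The law $\mu=\Lambda_h(\rho;k)$ exists if and only if $\Psi_I(z)$ converges in $\mathbb C$ for every $z$. In that case $\mu\in ID$ and the limit is $\psi_\mu(z)$.*

(b) *If $\mu$ exists, then $\mu\in ID_0$ if and only if $\rho\in ID_0$, and*

$$
\int\varphi\,d\nu_\mu=\int_a^b h(t)\,dt\int\varphi(tx)\,\nu_\rho(dx)\qquad(\varphi\ge0). \tag{6}
$$

*Proof.* (a) If $\mu$ exists, apply (F1). Conversely, suppose that $\Psi_I$ converges pointwise. For truncations $I\subset J$, (F2) shows that $Z_J-Z_I$ has characteristic function $e^{\Psi_J-\Psi_I}$, which tends to 1. By the continuity theorem, $(Z_I)$ is Cauchy in probability, so it converges.

(b) Let $\nu$ be the measure defined by the right side of (6), and let $\sigma=\int_a^bt^2h(t)\,dt\in(0,\infty]$. Taking real parts in (5), monotone convergence gives

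$$
-\operatorname{Re}\psi_\mu(z)=\tfrac12\sigma\,z\cdot A_\rho z+\int(1-\cos(z\cdot x))\,\nu(dx), \tag{7}
$$

with the convention $\infty\cdot0=0$. Hence $\sigma A_\rho$ is a finite matrix.

The left side of (7) is continuous, so its average over $z\in[-1,1]^d$ is finite. The average of $1-\cos(z\cdot x)$ is $1-\prod_j(\sin x_j)/x_j$. This function is continuous, positive for $x\ne0$, asymptotic to $|x|^2/6$ at $0$, and tends to 1 at infinity. Therefore $\int(1\wedge|x|^2)\,\nu(dx)<\infty$.

Since $E_{tz}(x)-E_z(tx)$ is purely imaginary and linear in $z$, we can write

$$
\Psi_I(z)=-\tfrac12z\cdot A_\rho z\int_It^2h(t)\,dt+\int_Ih(t)\,dt\int E_z(tx)\,\nu_\rho(dx)+i\ell_I(z) \tag{8}
$$

for some real linear function $\ell_I$. By dominated convergence, the sum of the first two terms tends to $-\frac12z\cdot\sigma A_\rho z+\int E_z\,d\nu$. So $\ell_I$ converges pointwise, and its limit is linear. Uniqueness of the triplet gives $A_\mu=\sigma A_\rho$ and $\nu_\mu=\nu$. ∎

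## 4. Proof of Theorem 1

Let $\Lambda_h(\rho;k)=\mu$, and suppose that one of $\rho,\mu$ lies in $ID_0$. By Lemma 2(b), both do. Integrate (4) against $h(t)\,dt$. By (3), (6) and Fubini's theorem, the integral converges absolutely, and

$$
\int_a^b\bigl[\psi_\rho(tz)+t^2\psi_{\rho'}(z/t)\bigr]h(t)\,dt=\int F_z\,d\nu_\mu=\psi_\mu(z)+\psi_{\mu'}(z). \tag{9}
$$

The last equality is (4) for $\mu$, with $t=1$.

Subtract from (9) the relation $\lim_I\Psi_I(z)=\psi_\mu(z)$. By (2) and (5), the result is

$$
\lim_I\Bigl[\int_{I^*}\psi_{\rho'}(uz)\,h^*(u)\,du+iz\cdot k_I\Bigr]=\psi_{\mu'}(z).
$$

By Lemma 2(a) for $h^*$, this says that

$$
\Lambda_{h^*}(\rho';k^*)=\mu',\qquad\text{where }k^*_{I^*}=-k_I .
$$

This covers the essential case and, with $k=0$, the ordinary case.

If $\rho\in\mathfrak D^0(\Lambda_h)$, take $k=0$. The first summand in the integral in (9) is then absolutely integrable, hence so is the second. By (2), $\rho'\in\mathfrak D^0(\Lambda_{h^*})$.

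We have proved the forward implication of the theorem, and the inclusion $(\mathfrak C(\Lambda_h)_0)'\subset\mathfrak C(\Lambda_{h^*})_0$ for all six classes. Applying this to $h^*$, and using $h^{**}=h$, $\rho''=\rho$ and $\mu''=\mu$, gives the converse implication and the reverse inclusions. ∎

## 5. A by-product: general kernels

Sato remarks in [1, §5] that he does not know how to define conjugates of general stochastic integral mappings. The proof above gives a definition for every nowhere-vanishing kernel.

Let $0<c\le\infty$, and let $f:[0,c)\to\mathbb R\setminus\{0\}$ be a Borel function with

$$
\theta(q):=\int_0^qf(s)^2\,ds<\infty\qquad(q<c).
$$

Define the mapping $\Phi_f$ and its six classes as in Section 2, using $\int_0^qf\,dX$ as $q\uparrow c$. The function $\theta$ is an increasing homeomorphism of $[0,c)$ onto $[0,\theta(c-))$. Define a kernel $f^\dagger$ on the latter interval by

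$$
f^\dagger(\theta(s))=1/f(s).
$$

**Theorem 2.** *The kernel $f^\dagger$ satisfies the same assumptions as $f$, and $f^{\dagger\dagger}=f$. All the conclusions of Theorem 1 hold with $\Phi_f$ and $\Phi_{f^\dagger}$ in place of $\Lambda_h$ and $\Lambda_h^*$.*

*Proof.* The map $\theta$ carries $f(s)^2\,ds$ to Lebesgue measure, so

$$
\int_0^{\theta(q)}\varphi(f^\dagger(u))\,du=\int_0^qf(s)^2\,\varphi(1/f(s))\,ds. \tag{10}
$$

Taking $\varphi(y)=y^2$ gives $\int_0^{\theta(q)}f^\dagger(u)^2\,du=q$. Hence $f^\dagger$ is locally square-integrable, its time change is $\theta^{-1}$, and $f^{\dagger\dagger}=f$.

Lemma 1 holds for $t$ of either sign. The proof of Lemma 2 and the argument of Section 4 use neither the sign nor the monotonicity of the kernel. They therefore apply with $t$ replaced by $f(s)$, $h(t)\,dt$ by $ds$, $I$ by $(0,q)$, $I^*$ by $(0,\theta(q))$, and (2) by (10). ∎

If $f$ comes from a function $h$ satisfying $(\mathrm C_1)$, then (2) gives $\theta(g(t))=\int_{1/b}^{1/t}h^*(u)\,du$. In that case $f^\dagger$ is Sato's conjugate kernel run backwards in time.
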